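# A short second-moment proof of contraction and coverage for distributed Gaussian process regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadji, Hesslink and Szabó bounded the risk and the contraction rate of two distributed Gaussian process posteriors, for general kernels and for regression functions outside the reproducing kernel Hilbert space. We prove their theorem in full by reducing it to one scalar, the top eigenvalue of a local posterior covariance. We bound that scalar by multiplying six independent contractions and applying Markov's inequality. No exponential inequality, matrix concentration theorem or learning-curve bound is used. Their coverage theorem follows from the same estimates, and extends to the Wasserstein barycenter.

## 1. Setting and results

Let $P$ be a probability measure and $(\psi_j)$ a countable orthonormal basis of $L^2(P)$ with $|\psi_j|\le\kappa$. Necessarily $\kappa\ge1$. Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(P)$. The prior covariance kernel is

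$$K(x,y)=\sum_j\mu_j\psi_j(x)\psi_j(y),\qquad \mu_j\ge0,\quad 0<\sum_j\mu_j<\infty,\quad \mu_*=\max_j\mu_j .$$

Each of $m$ machines holds $n$ observations $Y_i=f_0(X_i)+\varepsilon_i$. All the $X_i\sim P$ and $\varepsilon_i\sim\mathcal N(0,\sigma^2)$ are independent, and $f_0=\sum_jf_j\psi_j\in L^2(P)$. Put $N=mn$ and $\lambda=\sigma^2/N$. From its data $(\mathbb X,\mathbb Y)$, machine $k$ computes

$$\hat f_k(x)=K(x,\mathbb X)[K(\mathbb X,\mathbb X)+n\lambda]^{-1}\mathbb Y,$$

$$\Gamma_k(x,y)=K(x,y)-K(x,\mathbb X)[K(\mathbb X,\mathbb X)+n\lambda]^{-1}K(\mathbb X,y).$$

A bar denotes an average over machines, and $\bar f=\frac1m\sum_k\hat f_k$. The aggregated posterior $\Pi$ of [1] is defined in one of two ways.

- **Method I.** $\Pi=\mathcal N(\bar f,\bar\Gamma)$, the law of the average of independent draws from the $\mathcal N(\hat f_k,m\Gamma_k)$.
- **Method II.** $\Pi$ is the Wasserstein barycenter of the measures $\Pi_k=\mathcal N(\hat f_k,\Gamma_k)$. That is, it minimizes $\frac1m\sum_kW_2^2(\cdot,\Pi_k)$ over probability measures on $L^2(P)$. As in [1, 2], the barycenter is Gaussian. We use this only in Theorem 2.

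Define

$$\nu_j=\frac{\mu_j}{\mu_j+\lambda},\qquad D_1=\sum_j\nu_j,\qquad D_2=\sum_j\nu_j^2,\qquad g=\sum_j(1-\nu_j)f_j\psi_j,\qquad b=\|g\|,$$

$$\delta_N=\inf\Big\{ND_2\sum_{j\notin J}\mu_j:\ |J|\le \frac{n}{mD_2}\Big\}.$$

The function $g$ is called $\tilde P(f_0)$ in [1].

Throughout, $C$ denotes a constant depending only on upper bounds for $\kappa$, $\mu_*$, $\|f_0\|$ and $1/\sigma$. Subject to these bounds, $K$, $f_0$, $\sigma$ and $m$ may all vary with $N$.

**Theorem 1 (recovery).** *For both methods and all $m,n\ge1$,*

$$\mathbb E\|\bar f-f_0\|^2\le C(b^2+\lambda D_2+\delta_N),\qquad \mathbb E\int\|f-f_0\|^2\,\Pi(df)\le C(b^2+\lambda D_1+\delta_N).$$

*Consequently, for every $M_N\to\infty$,*

$$\mathbb E\,\Pi\big(\|f-f_0\|^2>M_N(b^2+\lambda D_1+\delta_N)\big)\le C/M_N\to0 .$$

Fix $\gamma\in(0,1)$ and define the credible radius $r$ by $\Pi(\|f-\bar f\|\le r)=1-\gamma$.

**Theorem 2 (coverage).** *Suppose $N\delta_N/D_1\to0$ as $N\to\infty$. The following hold for both methods.*

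*(a) If $b^2=O(\lambda D_1)$, then $\mathbb P(\|\bar f-f_0\|\le L_Nr)\to1$ for every $L_N\to\infty$.*

*(b) If $b^2/(\lambda D_1)\to\infty$, then $\mathbb P(\|\bar f-f_0\|\le Lr)\to0$ for every fixed $L$.*

Theorem 1 contains the main theorem of [1], Theorem 3.2 there, with the same remainder $\delta_N$. Theorem 2 for Method I contains [1, Theorem 4.1]. Indeed, [1] takes $P$ uniform on $[0,1]^d$, $\sigma^2\gtrsim1$, and $f_0$ in a Sobolev ball on which $\|f_0\|\le B$. The number $\mu_*$ is a constant for a fixed kernel, and it stays bounded for the rescaled kernels of [1].

## 2. Previous work and what is new

The only earlier proof of these statements that I know is that of [1], which builds on [3]. It linearizes the score equation, truncates the remainder in the eigenbasis, and absorbs it into the main term. For recovery it uses five auxiliary lemmas, Hoeffding's inequality with a union bound, and learning-curve bounds from the literature. For coverage it repeats the linearization for the posterior covariance.

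There are two other approaches to the posterior mean, which is an averaged kernel ridge estimator.

- **Concentration.** The analyses in [4, 5, 6] rest on matrix or empirical-process concentration theorems. Lin and Cevher [5] allow $f_0$ outside the reproducing kernel Hilbert space (RKHS), provided it is bounded. Liu, Shang and Cheng [6] obtain a nearly optimal number of machines for smoothing splines, with $f_0$ in the RKHS.
- **Leave-one-out.** The simplest analysis of ridge regression that I know is by Mourtada and Rosasco [7]. Sun and Wu [8] give a leave-one-out analysis of the distributed estimator. These bounds lose a factor of order $(1+\sup_xK(x,x)/(n\lambda))^2$. Here $n\lambda=\sigma^2/m$, so that factor grows like $m^2$. The bound of [7] also has $D_1$ in place of $D_2$, and $\sum_j(1-\nu_j)f_j^2$ in place of $b^2$. These results therefore do not give Theorem 1.

**What is new.** The main contribution is the proof in Section 3. It has two ingredients.

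- Lemma 3 replaces matrix concentration by one variance computation. Stronger tail bounds follow from operator Bernstein inequalities; the point is the elementary proof.
- Lemma 4 bounds the bias, the noise and the posterior spread directly by one scalar. There is no linearization remainder, and $f_0$ need not be bounded.

The proof also gives three extensions of [1].

1. Stationarity, product structure and the hypothesis $|\{j:N\mu_j\ge\sigma^2\}|\le N$ are not needed.
2. Coverage holds for Method II. This was known in the white noise model [9].
3. The remainder $\delta_N$ can be deleted for a larger range of $m$ (Section 5).

**Borrowed ideas.** Comparing empirical and population covariances, and separating signal from noise, are standard [10, 5, 8]. An auxiliary regularization level appears in [5]. Using fresh samples so that errors multiply is the idea behind the golfing scheme [11] and the randomized Kaczmarz method [12]. The coupling description of barycenters is from [13], and the lower bound (11) for Method I goes back to [14]. We prove what we need of each.

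## 3. Proof of Theorem 1

Fix one machine and drop the index $k$. Write $|u|$ and $u\cdot u'$ for the norm and inner product of $\ell^2$, and $\preceq$ for the order of quadratic forms. Put

$$\varphi(x)=(\sqrt{\mu_j}\,\psi_j(x))_j\in\ell^2,\qquad S=\frac1n\sum_{i=1}^n\varphi(X_i)\otimes\varphi(X_i),\qquad \Sigma=\mathbb ES=\operatorname{diag}(\mu_j).$$

The function $u\cdot\varphi$ has coefficient vector $\Sigma^{1/2}u$ in the basis $(\psi_j)$. Let $\Phi$ have rows $\varphi(X_i)$. The identity $\Phi^*(\Phi\Phi^*+n\lambda)^{-1}=(\Phi^*\Phi+n\lambda)^{-1}\Phi^*$ gives

$$\hat f=\varphi\cdot(S+\lambda)^{-1}\frac1n\sum_iY_i\varphi(X_i),\qquad \Gamma=\lambda MM^*,\quad\text{where } M=\Sigma^{1/2}(S+\lambda)^{-1/2}. \tag{1}$$

Here $\Gamma$ is written in the basis $(\psi_j)$.

The scalar that controls everything is $\rho=\|M\|_{\rm op}^2$. Equivalently, $\rho$ is the least number such that

$$\Sigma\preceq\rho\,(S+\lambda).$$

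Let $S'$ be $S$ with the term $i=n$ deleted, and define $\rho'$ from $S'$ in the same way. Then $\rho\le\rho'\le\mu_*/\lambda$, and $\rho'$ is independent of $X_n$. Set

$$R=\max\{1,(\mathbb E\rho'^2)^{1/2}\},\qquad D(s)=\sum_j\frac{\mu_j}{\mu_j+s}.$$

### Step 1. Bounding $R$

**Lemma 3.** *Let $s>0$, let $q\ge1$ be an integer, and put $D=D(s)$. Outside an event of probability at most $4D(2q\kappa^2D/n)^q$,*

$$\Sigma\preceq 8q^2(S'+s).$$

*Proof.* If $\mu_*\le s$, the inequality always holds. Otherwise $D>1/2$, and the probability bound exceeds one when $n\le q$. So assume $n>q$.

Take $q$ disjoint blocks of $\ell=\lfloor (n-1)/q\rfloor\ge n/(2q)$ points from $X_1,\dots,X_{n-1}$. Let $S_a$ be the average of $\varphi(X_i)\otimes\varphi(X_i)$ over block $a$, and define

$$\Delta_a=I-(\Sigma+s)^{-1/2}(S_a+s)(\Sigma+s)^{-1/2}.$$

Let $T_a$ be the positive part of $\Delta_a$. Since $\Delta_a\preceq I$, the $T_a$ are independent contractions.

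Put $z=(\Sigma+s)^{-1/2}\varphi(X)$ with $X\sim P$, and $V=\mathbb E\,z\otimes z$. Then $|z|^2\le\kappa^2D$, $V\preceq I$ and $\operatorname{tr}V=D$. The operator $\Delta_a$ is an average of $\ell$ independent copies of $V-z\otimes z$. Hence, with $\epsilon=\kappa^2D/\ell$,

$$\mathbb ET_a^2\preceq\mathbb E\Delta_a^2=\frac{\mathbb E[|z|^2\,z\otimes z]-V^2}{\ell}\preceq\epsilon V .$$

Thus $\mathbb E\|T_1\|_{\rm HS}^2\le\epsilon D$, and $\mathbb E\|AT_a\|_{\rm HS}^2\le\epsilon\|A\|_{\rm HS}^2$ for every fixed Hilbert–Schmidt operator $A$. By independence,

$$\mathbb E\|T_1\cdots T_q\|_{\rm HS}^2\le D\epsilon^q .$$

By Markov's inequality, $\|T_1\cdots T_q\|_{\rm op}\le1/2$ outside an event of probability at most $4D\epsilon^q$. When this holds, telescoping gives, for every $u\in\ell^2$,

$$\tfrac12|u|\le|u-T_1\cdots T_qu|=\Big|\sum_aT_1\cdots T_{a-1}(I-T_a)u\Big|\le\sum_a|(I-T_a)u| .$$

Since $(1-x_+)^2\le1-x$ for $x\le1$, we have $(I-T_a)^2\preceq I-\Delta_a$. Cauchy–Schwarz now gives $I\preceq4q\sum_a(I-\Delta_a)$. Multiplying on both sides by $(\Sigma+s)^{1/2}$, and using $\sum_aS_a\preceq(n/\ell)S'\preceq 2qS'$, we obtain

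$$\Sigma+s\preceq4q\sum_a(S_a+s)\preceq8q^2(S'+s).\qquad\square$$

It follows that for each $\eta>0$,

$$s\ge\lambda\ \text{ and }\ D(s)\le2nN^{-\eta}\quad\Longrightarrow\quad R\le C_\eta\, s/\lambda, \tag{2}$$

where $C_\eta$ may also depend on $\eta$. To see this, take $q=\lceil3/\eta\rceil$. Off the exceptional event, $\rho'\le8q^2s/\lambda$. The exceptional event has probability at most $8(4q\kappa^2)^qN^{-2}$, and on it $\rho'\le N\mu_*/\sigma^2$. So it contributes at most a constant to $\mathbb E\rho'^2$.

Theorems 1 and 2 need only $\eta=1/2$, that is, six blocks.

### Step 2. One machine

Let $\theta_j=\sqrt{\mu_j}f_j/(\mu_j+\lambda)$. Comparing coefficients gives

$$f_0=\theta\cdot\varphi+g,\qquad \lambda\theta=\mathbb E[g(X)\varphi(X)],\qquad \lambda|\theta|^2=\sum_j\nu_j(1-\nu_j)f_j^2\le\|f_0\|^2 .$$

Substituting $Y_i=\theta\cdot\varphi(X_i)+g(X_i)+\varepsilon_i$ into (1) yields the exact decomposition

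$$\hat f-f_0=-g+h+w, \tag{3}$$

where

$$h=u\cdot\varphi,\qquad (S+\lambda)u=\xi:=\frac1n\sum_ig(X_i)\varphi(X_i)-\lambda\theta,\qquad w=\varphi\cdot(S+\lambda)^{-1}\frac1n\sum_i\varepsilon_i\varphi(X_i).$$

**Lemma 4.** *Let $H=\min\{R^2b^2,\,R\|f_0\|^2\}$. Then*

$$\mathbb E\|h\|^2\le4H,\qquad \mathbb E\|w\|^2\le4mR\lambda D_2,\qquad \mathbb E\operatorname{tr}\Gamma\le2\lambda D_1+4R\lambda D_2 .$$

*Proof.* **Signal.** Write $\langle\cdot,\cdot\rangle_n$ and $\|\cdot\|_n$ for the inner product and norm under the empirical measure of $X_1,\dots,X_n$. Define $Q\ge0$ by

$$Q^2=u\cdot(S+\lambda)u=\|h\|_n^2+\lambda|u|^2 .$$

By the definition of $\rho$, $\|h\|\le\sqrt\rho\,Q$. Also

$$Q^2=u\cdot\xi=\langle g,h\rangle_n-\langle g,h\rangle .$$

The first term is at most $\|g\|_nQ$. The second is at most $b\sqrt\rho\,Q$ in absolute value. It is also at most $\|f_0\|Q$ in absolute value, because $\langle g,h\rangle=\lambda\,\theta\cdot u$. Therefore

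$$\|h\|\le\sqrt\rho\,\|g\|_n+\min\{\rho b,\ \sqrt\rho\,\|f_0\|\}. \tag{4}$$

By symmetry and independence,

$$\mathbb E[\rho\|g\|_n^2]=\mathbb E[\rho\, g(X_n)^2]\le\mathbb E[\rho'g(X_n)^2]\le Rb^2\le H,$$

where the last step uses $R\ge1$ and $b\le\|f_0\|$. Squaring (4) and taking expectations proves the first bound.

**Noise.** Given the design, the coefficient vector of $w$ is centred with covariance $m\lambda G$, where $G=\Sigma^{1/2}S(S+\lambda)^{-2}\Sigma^{1/2}$. We have both $G\preceq MM^*\preceq\rho I$ and $G\preceq\lambda^{-2}\Sigma^{1/2}S\Sigma^{1/2}$. Since $\min\{1,\mu_j/\lambda\}\le2\nu_j$,

$$\mathbb EG_{jj}\le\min\{R,\ \mu_j^2/\lambda^2\}\le4R\nu_j^2 .$$

Sum over $j$.

**Spread.** By (1), $\Gamma\preceq\Sigma$ and $\Gamma\preceq\lambda\rho I$. If $\mu_j\le\lambda$, then $\Gamma_{jj}\le\mu_j\le2\lambda\nu_j$. Otherwise $\mathbb E\Gamma_{jj}\le\lambda R\le4R\lambda\nu_j^2$. Sum over $j$. $\square$

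### Step 3. Aggregation

Given the design, the $h_k$ are fixed and the $w_k$ are independent and centred. By (3), convexity, Lemma 4 and $b^2\le H$,

$$\mathbb E\|\bar f-f_0\|^2\le\mathbb E\|h-g\|^2+\tfrac1m\mathbb E\|w\|^2\le10H+4R\lambda D_2 . \tag{5}$$

For both methods, $\Pi$ has mean $\bar f$ and

$$v:=\int\|f-\bar f\|^2\,\Pi(df)\le\operatorname{tr}\bar\Gamma . \tag{6}$$

This is immediate for Method I. For Method II, condition on the data, draw $Z\sim\Pi$, and couple each $Z_k\sim\Pi_k$ optimally to $Z$. Then

$$\frac1m\sum_k\mathbb E\|Z-Z_k\|^2=\mathbb E\|Z-\bar Z\|^2+\frac1m\sum_k\mathbb E\|\bar Z-Z_k\|^2 . \tag{7}$$

The left side is the minimum of the barycenter functional. The last term is at least the value of that functional at the law of $\bar Z$. Hence $Z=\bar Z$ almost surely. This gives the mean, and (6) follows by convexity.

Combining (5), (6) and Lemma 4,

$$\mathbb E\int\|f-f_0\|^2\,\Pi(df)\le10H+8R\lambda D_2+2\lambda D_1 . \tag{8}$$

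### Step 4. The remainder $\delta_N$

Let $J$ attain the infimum defining $\delta_N$; a set of indices of the largest eigenvalues does so. Put $t=\lambda^{-1}\sum_{j\notin J}\mu_j$, so that $\delta_N=\sigma^2D_2t$. By Cauchy–Schwarz,

$$\sum_{j\in J}\nu_j\le\sqrt{|J|D_2}\le\sqrt{n/m}=n/\sqrt N .$$

Hence

$$D(s)\le n/\sqrt N+\lambda t/s\qquad\text{for all } s\ge\lambda . \tag{9}$$

We claim that $R\le C(1+t)$. Take $s=\lambda(1+2t)$. If $\mu_*\le s$, the claim follows from $\rho'\le\mu_*/\lambda$. Otherwise $\mu_*>\lambda t$ forces $J\ne\emptyset$, and $\mu_*>\lambda$ forces $D_2>1/4$. Then $n/\sqrt N\ge\sqrt{|J|D_2}>1/2\ge\lambda t/s$. So (9) gives $D(s)\le2n/\sqrt N$, and (2) proves the claim.

There are now two cases.

- If $t\le1$ or $\mu_*\le\lambda$, then $R\le C$, so $H+R\lambda D_2\le C(b^2+\lambda D_2)$.
- Otherwise $R\le Ct$ and $D_2>1/4$, so $H+R\lambda D_2\le CtD_2(4\|f_0\|^2+\sigma^2)\le C\delta_N$.

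Insert these bounds into (5) and (8), and use $D_2\le D_1$. This proves the two moment bounds of Theorem 1. The contraction statement follows by Markov's inequality. $\blacksquare$

## 4. Proof of Theorem 2

### The radius

We first show that, for every data set,

$$\frac{(1-\gamma)^2}{e}\,v\le r^2\le\frac v\gamma \tag{10}$$

and

$$v\ge\lambda D_1/\kappa^2 . \tag{11}$$

For (11), Jensen's inequality for the spectral measure of $S$, together with $S_{jj}\le\kappa^2\mu_j$, gives

$$M_{jj}=\sqrt{\mu_j}\,[(S+\lambda)^{-1/2}]_{jj}\ge\sqrt{\mu_j/(S_{jj}+\lambda)}\ge\sqrt{\nu_j}/\kappa .$$

For Method I, $v=\frac\lambda m\sum_k\|M_k\|_{\rm HS}^2$, and (11) follows.

For Method II, the argument after (7) shows that the coupling used there minimizes the last term of (7) among all couplings of $\Pi_1,\dots,\Pi_m$. That term equals

$$\frac1m\sum_k\mathbb E\|Z_k\|^2-\|\bar f\|^2-\mathbb E\|\bar Z-\bar f\|^2 .$$

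So $v$ is the maximum of $\mathbb E\|\bar Z-\bar f\|^2$ over couplings. Take $Z_k=\hat f_k+\sqrt\lambda\,M_k\zeta$, with one common sequence $\zeta$ of independent standard normal variables. This gives

$$v\ge\lambda\|\bar M\|_{\rm HS}^2\ge\lambda\sum_j(\bar M_{jj})^2\ge\lambda D_1/\kappa^2 .$$

The upper bound in (10) is Markov's inequality. For the lower bound, let $c_j$ be the covariance eigenvalues of the Gaussian measure $\Pi$. Then $\sum_jc_j=v>0$, so $r>0$, and

$$1-\gamma\le\sqrt e\int e^{-\|f-\bar f\|^2/(2r^2)}\,\Pi(df)=\sqrt e\prod_j(1+c_j/r^2)^{-1/2}\le\sqrt{er^2/v}.$$

### Part (a)

Since $1/\sigma$ is bounded, the hypothesis gives $\delta_N=o(\lambda D_1)$. By (10), (11), Markov's inequality and Theorem 1,

$$\mathbb P(\|\bar f-f_0\|>L_Nr)\le\frac{C(b^2+\lambda D_1+\delta_N)}{(1-\gamma)^2L_N^2\,\lambda D_1}\to0 .$$

### Part (b)

By (3), $\|\bar f-f_0\|\ge b-\|\bar h\|-\|\bar w\|$. Markov's inequality, Lemma 4, (6) and (10) give

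$$\mathbb P(\|\bar f-f_0\|\le Lr)\le\frac{\mathbb E\|h\|+\mathbb E\|\bar w\|+L\,\mathbb Er}{b}\le\frac{\mathbb E\|h\|}{b}+C\Big(1+\frac L{\sqrt\gamma}\Big)\frac{\sqrt{R\lambda D_1}}b .$$

It therefore suffices to show that $R=O(1)$ and $\mathbb E\|h\|=o(b)$.

Put $\tilde\xi=(\Sigma+\lambda)^{-1/2}\xi$. This is an average of $n$ independent centred vectors, so $\mathbb E|\tilde\xi|^2\le\kappa^2b^2D_1/n$. In the notation of Lemma 4,

$$Q^2=u\cdot\xi\le|\tilde\xi|\,(\|h\|^2+\lambda|u|^2)^{1/2}\le|\tilde\xi|\sqrt{1+\rho}\;Q .$$

Hence $\|h\|\le(1+\rho)|\tilde\xi|$, and Cauchy–Schwarz gives

$$\mathbb E\|h\|\le2R\kappa\, b\sqrt{D_1/n}. \tag{12}$$

Split the sequence of values of $N$ into two parts.

- Where $D_2\ge1/N$, we have $t\le N\delta_N/\sigma^2=o(D_1)$. By (9) with $s=\lambda$, eventually $D_1\le2n/\sqrt N$. Then (2) gives $R\le C$, and (12) gives $\mathbb E\|h\|=o(b)$.
- Where $D_2<1/N$, we have $\max_j\nu_j\to0$, so $\rho\le\rho'\le\mu_*/\lambda\to0$. Then $R=1$ eventually, and (4) gives $\mathbb E\|h\|=o(b)$. $\blacksquare$

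## 5. More machines

**Corollary 5.** *Suppose $mD_1\le N^{1-\eta}$ for a fixed $\eta>0$. Then Theorem 1 holds with $\delta_N$ deleted and $C$ replaced by $C_\eta$. Theorem 2 holds without any hypothesis on $\delta_N$.*

*Proof.* Since $D_1\le nN^{-\eta}$, (2) with $s=\lambda$ gives $R\le C_\eta$. Then (5) and (8) give the first claim, and part (a) of Theorem 2 follows as before. By (12), $\mathbb E\|h\|=o(b)$, which gives part (b). $\square$

For example, fix $\sigma$ and consider the two kernels of [1, Corollaries 3.3 and 3.4] for smoothness $\beta$ in dimension $d$:

$$\mu_j\asymp(j_1\cdots j_d)^{-1-2\beta/d},\qquad\text{or}\qquad \mu_j\asymp e^{-a(j_1+\dots+j_d)}\ \text{ with }\ a=\lambda^{1/(2\beta+d)}\log(1/\lambda).$$

For $0<p\le1$ we have $D_1\le\sum_j(\mu_j/\lambda)^p$. In the first case this is $O(N^p)$ for every $p>d/(2\beta+d)$. In the second it is $O(N^pa^{-d})$ for every $p>0$. So in both cases $D_1\le N^{d/(2\beta+d)+o(1)}$.

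Corollary 5 therefore applies for large $N$, for every $\beta>0$, whenever

$$m\le N^\tau\quad\text{for some fixed }\ \tau<\frac{2\beta}{2\beta+d}.$$

The corresponding conditions in [1] are $m=o(N^{(2\beta-3d)/(4\beta)})$ and $m=o(N^{(2\beta-d)/(4\beta+2d)})$. For $d=1$, our limiting exponent is the one obtained for averaged smoothing splines in [6].
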